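\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cSH}{\mathcal{SH}}

\begin{document}

\title[Compactly Supported Shearlet Frames: A Short Proof]{A Short Proof of the Frame Property of Compactly Supported Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittipoom, Kutyniok, and Lim showed that certain compactly supported shearlets, built from maximally flat filters, generate cone-adapted frames once the translation grid is fine enough. Their proof rests on a long case analysis of the overlaps in frequency domain and on a detailed study of the filters.

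In this paper, we give a short, self-contained proof of their theorem, with the same inequalities for the frame bounds. The case analysis is replaced by one inequality on the real line, applied first to the shears and then to the scales. The study of the filters reduces to the binomial series and a telescoping product. The argument needs Fourier decay of order greater than one instead of three, and so it covers a larger family of filters.
\end{abstract}

\keywords{Compact support, filters, frame bounds, scaling functions, shearlets}
\subjclass{Primary: 42C40; Secondary: 42C15}

\maketitle

\section{Introduction}

Wavelets owe much of their practical value to generators of compact support \cite{Dau88}. For bivariate functions with edges they are outperformed by directional systems such as curvelets \cite{CD04} and shearlets \cite{LLKW05,GL07}, but the first frames of this kind were band-limited. Compactly supported cone-adapted shearlet frames were constructed by Kittipoom, Kutyniok, and Lim in \cite{KKL12}. The goal of this paper is a short proof of their main result, \cite[Thm.~4.7]{KKL12}, and of its version for the whole plane, \cite[Thm.~4.9]{KKL12}.

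\subsection{The Frame Problem for Shearlets}

Following Daubechies \cite{Dau90,Dau92}, one splits the sum of the squared shearlet coefficients of a function into a diagonal term and a remainder. The diagonal term is governed by the extreme values $L_{inf}$ and $L_{sup}$ of a Calder\'on sum. The remainder is governed by a quantity $R(c)$, which depends on the sampling constants $c=(c_1,c_2)$. The splitting itself is routine. The work lies in showing that
\[
L_{inf}>0,\qquad L_{sup}<\infty,\qquad\text{and}\qquad R(c)\to0\quad\text{as }c\to0.
\]
For a compactly supported generator, all scales and shears overlap in frequency domain, and the last assertion is the hard one.

\subsection{Previous Work on Compactly Supported Shearlets}

In \cite{KKL12}, $L_{sup}$ and $R(c)$ are estimated separately, for generators with Fourier decay of order $\gamma>3$. For $R(c)$, the decay condition is rewritten in terms of slopes. The sum over scales is then split and treated by cases and subcases, using four auxiliary inequalities. Six further lemmas and propositions verify the hypotheses for the maximally flat filters with parameters $L\ge10$ and $3L/2\le K\le 3L-2$.

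Kutyniok, Lemvig, and Lim \cite{KLL12} carry this method over to three dimensions. They remark that a cruder bound for $R(c)$ would allow a simpler proof, but do not pursue this. Li and Shen \cite{LS11} obtain generators of shorter support from the decay estimates for pseudo-splines in \cite{DS07}, and quote the general frame theorem of \cite{KKL12}. Lemvig and van Velthoven \cite{LV17} sharpen the criterion by taking phases into account; its remainder must still be estimated for a given generator. Voigtlaender and Pein \cite{VP17} and Romero, van Velthoven, and Voigtlaender \cite{RVV19} obtain expansions in whole scales of function spaces, at the price of conditions on derivatives in frequency domain and much more machinery. For a related use of Daubechies' criterion with Gaussian wave packets, see \cite{HGR13}.

\subsection{Our Contribution}

We simplify both halves of the proof in \cite{KKL12}. Firstly, we keep the two frequency variables apart and never pass to slopes in the upper estimates. The scaled and sheared copies of a frequency lie on a lacunary sequence of vertical lines, and they are separated on each line. Hence the same one-dimensional inequality (Lemma \ref{lemma:line}) sums over the shears and over the scales. The resulting product bound (Proposition \ref{prop:overlap}) controls $L_{sup}$ and $R(c)$ at once. Secondly, the low pass filter is bounded by one, so the decay of the scaling function can be read off from finitely many factors of its infinite product, and these telescope. No derivatives of the filter, auxiliary filters, or tail estimates are needed.

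This proves the main result (Theorems \ref{theo:compact} and \ref{theo:plane}) for all $K\ge2$ and $1\le L\le K$. That range contains the one in \cite{KKL12} and all Daubechies filters except the Haar filter. No result of \cite{KKL12} is used.

Several ingredients are borrowed, although we prove all of them. Lemma \ref{lemma:daub} is Daubechies' estimate \cite[Sect.~3.3]{Dau92}, adapted to shearlets in \cite{KL07,KKL12}. Inequality \eqref{eq:half} is the usual device for subconvolutive weights (cf.\ \cite[Sect.~11.1]{Gro01}). The use of a vanishing moment to offset the density of the shears appears in the bound for $L_{sup}$ in \cite[Prop.~3.1]{KKL12}; our point is that this simple argument can be made to handle $R(c)$ as well. Splitting a power of the cosine off the filter goes back to \cite{Dau88}. The generator and the covering in Proposition \ref{prop:lower} are those of \cite{KKL12}.

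\subsection{Outline}

Section \ref{sec:systems} fixes the notation. Section \ref{sec:general} contains the overlap estimate and a sufficient condition for shearlet frames. In Section \ref{sec:compact} we apply it to the compactly supported generators, and also check that they meet the known conditions for sparse approximation. Three short computations are deferred to Section \ref{sec:proofs}.

\section{Shearlet Systems and Their Generators}
\label{sec:systems}

\subsection{Cone-Adapted Shearlets}

We write $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and, for $a>0$, $s\in\RR$, and $c=(c_1,c_2)\in(\RR^+)^2$,
\[
A_a=\begin{pmatrix}a&0\\0&\sqrt a\end{pmatrix},\qquad
S_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
M_c=\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix}.
\]

\begin{definition}
Given $\psi\in L^2(\RR^2)$, scales $a_j>0$, shears $s_k\in\RR$, and index sets $I_j\subseteq\ZZ$, the {\em shearlet system} $\Psi(c,\psi)$ consists of the functions
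\[
\psi_{j,k,m}=a_j^{-3/4}\psi(S_{-s_k}A_{a_j}^{-1}\,\cdot\,-M_cm),\qquad j\ge0,\ k\in I_j,\ m\in\ZZ^2.
\]
It is {\em separated} if $a_{j+1}\le a_j/2$ and $|s_k-s_l|\ge1$ for all $j$ and all distinct $k,l\in I_j$. It is {\em regular} if $a_j=2^{-j}$, $s_k=k$, and $I_j=\{k:|k|\le\lceil2^{j/2}\rceil\}$.
\end{definition}

Regular systems are separated. With $T_{j,k}=S_{s_k}^TA_{a_j}$, we have
\begin{equation}\label{eq:hat}
\hat\psi_{j,k,m}(\xi)=(\det T_{j,k})^{1/2}\,\hat\psi(T_{j,k}\xi)\,e^{-2\pi i\langle M_cm,T_{j,k}\xi\rangle}
\end{equation}
and
\begin{equation}\label{eq:T}
T_{j,k}\xi=(a_j\xi_1,\ \sqrt{a_j}\,\xi_2+s_ka_j\xi_1).
\end{equation}

The horizontal cone is $\cC=\{\xi\in\RR^2:|\xi_1|\ge1,\ |\xi_2|\le|\xi_1|\}$, and $L^2(\cC)$ is the space of all $f\in L^2(\RR^2)$ with $\hat f=0$ a.e.\ outside $\cC$. Let $E$ be $\cC$ or $\RR^2$. A family $(g_i)$ in $L^2(\RR^2)$ is called a {\em frame for $L^2(E)$} if there are $0<A\le B<\infty$ with
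\[
A\|f\|_2^2\le\sum_i|\langle f,g_i\rangle|^2\le B\|f\|_2^2\qquad\text{for all }f\in L^2(E).
\]
By its frame bounds we mean the optimal $A$ and $B$.

To treat the whole plane, one adds a low frequency generator $\theta\in L^2(\RR^2)$. The {\em cone-adapted system} $\cSH(c;\theta,\psi)$ consists of the translates $\theta(\cdot-c_1m)$, $m\in\ZZ^2$, the regular system $\Psi(c,\psi)$, and the mirror images $\psi_{j,k,m}(x_2,x_1)$ of the elements of the latter. Up to a relabeling of $m$, this is the system of \cite[Def.~2.2]{KKL12} with $\tilde\psi(x_1,x_2)=\psi(x_2,x_1)$.

\subsection{Class of Generators}

Our decay condition involves only an integrable majorant.

\begin{definition}
An {\em envelope} is an even, integrable function $w:\RR\to[0,1]$ which is non-increasing on $[0,\infty)$. For an envelope $w$ and $q>0$, we call $\psi\in L^2(\RR^2)$ {\em $(q,w)$-dominated} if
\begin{equation}\label{eq:dom}
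|\hat\psi(\xi)|\le\min\{1,|q\xi_1|^2\}\,w(\xi_1)\,w(\xi_2)\qquad\text{for all }\xi\in\RR^2.
\end{equation}
\end{definition}

\section{A Sufficient Condition for Shearlet Frames}
\label{sec:general}

\subsection{Overlap Estimates}

For a shearlet system $\Psi(c,\psi)$, define
\[
\Phi(\xi,\omega)=\sum_{j\ge0}\sum_{k\in I_j}|\hat\psi(T_{j,k}\xi)|\,|\hat\psi(T_{j,k}\xi+\omega)|,
\qquad
\Gamma(\omega)=\esssup_{\xi\in E}\Phi(\xi,\omega),
\]
as well as $L_{inf}=\essinf_{\xi\in E}\Phi(\xi,0)$, $L_{sup}=\Gamma(0)$, and
\[
R(c)=\sum_{m\in\ZZ^2\setminus\{0\}}\bigl[\Gamma(M_c^{-1}m)\,\Gamma(-M_c^{-1}m)\bigr]^{1/2}.
\]
For $E=\cC$, these are exactly the quantities of \cite{KKL12}.

We begin on the real line. A set is {\em $\delta$-separated} if its distinct points are at least $\delta$ apart.

\begin{lemma}\label{lemma:line}
Let $w$ be an envelope, let $X\subset\RR$ be $\delta$-separated for some $\delta>0$, and let $t\in\RR$. Then
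\[
\sum_{x\in X}w(x)\,w(x+t)\le2\Bigl(1+\frac{\|w\|_1}{\delta}\Bigr)\,w(t/2).
\]
\end{lemma}

\begin{proof}
For every $x\in\RR$, one of $|x|$ and $|x+t|$ is at least $|t|/2$. Hence
\begin{equation}\label{eq:half}
w(x)\,w(x+t)\le w(t/2)\max\{w(x),w(x+t)\}\le w(t/2).
\end{equation}
For $0<u<1$, the set $\{w>u\}$ is an interval, so it contains at most $1+|\{w>u\}|/\delta$ points of $X$. Integrating over $u$ gives $\sum_{x\in X}w(x)\le1+\|w\|_1/\delta$, and the same holds for $X+t$. Now sum the first inequality in \eqref{eq:half} over $X$.
\end{proof}

Two applications of this lemma give the key estimate.

\begin{proposition}\label{prop:overlap}
Let $\Psi(c,\psi)$ be separated and let $\psi$ be $(q,w)$-dominated. Set $\kappa=2(1+q\|w\|_1)$ and $D=\kappa(\kappa+2)$. Then
\begin{equation}\label{eq:overlap}
\Phi(\xi,\omega)\le D\,w(\omega_1/2)\,w(\omega_2/2)\qquad\text{for all }\xi,\omega\in\RR^2.
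\end{equation}
\end{proposition}

\begin{proof}
We may assume $\xi_1\ne0$, since otherwise every term vanishes. Write $T_{j,k}\xi=(x_j,y_{j,k})$. By \eqref{eq:dom},
\[
\Phi(\xi,\omega)\le\sum_{j\ge0}\min\{1,|qx_j|^2\}\,w(x_j)\,w(x_j+\omega_1)\sum_{k\in I_j}w(y_{j,k})\,w(y_{j,k}+\omega_2).
\]
For fixed $j$, the points $y_{j,k}$ are $|x_j|$-separated by \eqref{eq:T}. Lemma \ref{lemma:line} therefore bounds the inner sum by $\kappa\max\{1,|qx_j|^{-1}\}\,w(\omega_2/2)$, and so
\[
\Phi(\xi,\omega)\le\kappa\,w(\omega_2/2)\sum_{j\ge0}\min\{1,|qx_j|\}\,w(x_j)\,w(x_j+\omega_1).
\]
Recall that $|x_{j+1}|\le|x_j|/2$. The points $x_j$ with $|qx_j|\ge1$ are thus $1/q$-separated, and by Lemma \ref{lemma:line} they contribute at most $\kappa\,w(\omega_1/2)$ to the last sum. The remaining points satisfy $\sum|qx_j|\le2$, and by \eqref{eq:half} they contribute at most $2w(\omega_1/2)$.
\end{proof}

Taking $\omega=0$ in \eqref{eq:overlap}, and summing over $\omega=M_c^{-1}m\ne0$, respectively, we obtain
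\begin{equation}\label{eq:R}
L_{sup}\le D\qquad\text{and}\qquad R(c)\le\rho(c):=D\bigl[\varepsilon(c_1)+\varepsilon(c_2)+\varepsilon(c_1)\varepsilon(c_2)\bigr],
\end{equation}
where, by comparison with an integral,
\begin{equation}\label{eq:eps}
\varepsilon(s):=\sum_{n\in\ZZ\setminus\{0\}}w\Bigl(\frac n{2s}\Bigr)\le2s\|w\|_1.
\end{equation}

\subsection{Frame Bounds}

The link to the frame inequalities is Daubechies' estimate, which is proved in Subsection \ref{subsec:daub}.

\begin{lemma}\label{lemma:daub}
Let $\Psi(c,\psi)$ be any shearlet system for which $\Gamma$ and $R(c)$ are finite. Then, for all $f\in L^2(E)$,
\[
\Bigl|\,c_1c_2\sum_{j,k,m}|\langle f,\psi_{j,k,m}\rangle|^2-\int_E|\hat f(\xi)|^2\,\Phi(\xi,0)\,d\xi\,\Bigr|\le R(c)\,\|f\|_2^2.
\]
\end{lemma}

The integral lies between $L_{inf}\|f\|_2^2$ and $L_{sup}\|f\|_2^2$. Together with \eqref{eq:R} and \eqref{eq:eps}, this proves the following result.

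\begin{theorem}\label{theo:general}
Let $\Psi(c,\psi)$ be separated and let $\psi$ be $(q,w)$-dominated. If $R(c)<L_{inf}$, then $\Psi(c,\psi)$ is a frame for $L^2(E)$, and
\[
\frac{L_{inf}-R(c)}{|\det M_c|}\le A\le B\le\frac{L_{sup}+R(c)}{|\det M_c|}<\infty.
\]
If $L_{inf}>0$, then $R(c)<L_{inf}$ holds for all sufficiently small $c_1$ and $c_2$.
\end{theorem}

\begin{remark}
Theorem \ref{theo:general} extends to all the irregular systems which are called feasible in \cite[Sect.~2.3]{KKL12}. Their generators satisfy
\[
|\hat\psi(\xi)|\le\min\{1,|q\xi_1|^\alpha\}\min\{1,|q'\xi_1|^{-\gamma}\}\min\{1,|r\xi_2|^{-\gamma}\}
\]
with $\alpha>\gamma>3$. Already for $\alpha\ge2$ and $\gamma>1$, this gives \eqref{eq:dom} with the envelope $w(t)=\min\{1,|\min\{q',r\}\,t|^{-\gamma}\}$. Their scales satisfy $a_{j+p}\le a_j/2$ for some $p$. Their density condition on the shears, evaluated at the points $(-t,1)$, shows that no interval $[t-1,t+1]$ contains $s_k$ for more than a fixed number $p'$ of indices. Taking every $p$-th scale, and every $p'$-th shear in increasing order, splits the system into $pp'$ separated ones. So \eqref{eq:overlap} and \eqref{eq:R} hold with $pp'D$ in place of $D$.

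Here $\varepsilon(s)=O(s^\gamma)$, and hence $R(c)=O(c_1^\gamma+c_2^\gamma)$ as $c\to0$. The rate in \cite[Prop.~3.3]{KKL12} is $O(c_1^\gamma+c_2^{\gamma-\gamma'})$ with $1<\gamma'<\gamma-2$.
\end{remark}

\section{Compactly Supported Shearlet Frames}
\label{sec:compact}

\subsection{The Frame for $L^2(\cC)$}

Fix integers $K\ge2$ and $1\le L\le K$, and put
\[
b_n=\binom{K-1+n}{n},\qquad P(y)=(1-y)^K\sum_{n=0}^{L-1}b_ny^n.
\]
Let $m_0$ and $m_1$ be trigonometric polynomials of period one with
\[
m_0(0)=1,\qquad|m_0(t)|^2=P(\sin^2\pi t),\qquad|m_1(t)|=|m_0(t+\tfrac12)|.
\]
They exist because every non-negative trigonometric polynomial is the squared modulus of another one (Fej\'er--Riesz). As in \cite{KKL12}, the scaling function and the shearlet are defined by
\begin{equation}\label{eq:psi}
\hat\phi(t)=\prod_{j=0}^\infty m_0(2^{-j}t),\qquad\hat\psi(\xi)=m_1(4\xi_1)\,\hat\phi(\xi_1)\,\hat\phi(2\xi_2).
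\end{equation}
Since $m_0(t)=1+O(|t|)$, the product converges locally uniformly and vanishes only where one of its factors does. We define the exponent $\gamma$ by
\begin{equation}\label{eq:gamma}
4^{K-\gamma}=\sum_{n=0}^{L-1}b_n=\binom{K+L-1}{L-1}.
\end{equation}
The next lemma, proved in Subsection \ref{subsec:filter}, is all we need to know about the filter.

\begin{lemma}\label{lemma:filter}
The filter $m_0$ has the following properties.
\begin{itemize}
\item[(i)] $|m_0|$ is even and at most $1$. On $[0,\frac12)$ it is positive and decreasing.
\item[(ii)] $|m_0(t)|\le2^{-\gamma}|2\cos\pi t|^K$ for all $t$, and $\gamma>1$.
\end{itemize}
\end{lemma}

We first derive the upper estimate. As $\gamma>1$, the function
\[
w(t)=\min\{1,2^{K/2}|4t|^{-\gamma}\}
\]
is an envelope.

\begin{proposition}\label{prop:upper}
We have $|\hat\phi|\le w$ and
\begin{equation}\label{eq:upper}
|\hat\psi(\xi)|\le\min\{1,|8\pi\xi_1|^K\}\,w(\xi_1)\,w(\xi_2).
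\end{equation}
In particular, $\phi$ and $\psi$ are square integrable, and $\psi$ is $(8\pi,w)$-dominated. Both functions have compact support.
\end{proposition}

\begin{proof}
Since $|m_0|\le1$, the modulus of each partial product in \eqref{eq:psi} lies between $|\hat\phi|$ and $1$. This gives $|\hat\phi(t)|\le w(t)$ for $|t|\le\frac14$. Otherwise, choose $J\ge1$ with $\frac14<2^{1-J}|t|\le\frac12$. By Lemma \ref{lemma:filter}(ii) and the identity $2\cos x\sin x=\sin2x$,
\[
|\hat\phi(t)|\le2^{-\gamma J}\prod_{j=0}^{J-1}|2\cos(2^{-j}\pi t)|^K
=2^{-\gamma J}\Bigl|\frac{\sin2\pi t}{\sin(2^{1-J}\pi t)}\Bigr|^K
\le|4t|^{-\gamma}\,2^{K/2}.
\]
Thus $|\hat\phi|\le w$. The lemma also gives $|m_1(4t)|\le\min\{1,|2\sin4\pi t|^K\}$, and \eqref{eq:upper} follows since $w(2\xi_2)\le w(\xi_2)$.

If $m_0$ has degree $d$, then each partial product is the Fourier transform of a finite combination of point masses in $[-2d,2d]$. The partial products converge boundedly, hence as tempered distributions, so $\phi$ is supported in $[-2d,2d]$. Finally, $\psi$ is a finite combination of translates of $\phi(x_1)\phi(x_2/2)$.
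\end{proof}

We turn to the lower estimate. By Lemma \ref{lemma:filter}(i),
\begin{equation}\label{eq:philower}
|\hat\phi(t)|\ge|\hat\phi(\tfrac16)|>0\qquad\text{for }|t|\le\tfrac16,
\end{equation}
and the constant $\lambda:=|m_0(\tfrac16)|^2\,|\hat\phi(\tfrac16)|^4$ lies in $(0,1]$.

\begin{proposition}\label{prop:lower}
For the regular system, $\Phi(\xi,0)\ge\lambda$ whenever $|\xi_1|\ge\frac1{12}$ and $|\xi_2|\le|\xi_1|$.
\end{proposition}

\begin{proof}
Choose $j\ge0$ such that $x=2^{-j}\xi_1$ satisfies $\frac1{12}\le|x|\le\frac16$. Let $k$ be an integer nearest to $-2^{j/2}\xi_2/\xi_1$. Then $|k|\le\lceil2^{j/2}\rceil$, and \eqref{eq:T} gives $T_{j,k}\xi=(x,y)$ with $|2y|\le|x|\le\frac16$. The number $4x+\frac12$ lies within $\frac16$ of an integer, so $|m_1(4x)|\ge|m_0(\frac16)|$. By \eqref{eq:philower}, we conclude that $\Phi(\xi,0)\ge|\hat\psi(x,y)|^2\ge\lambda$.
\end{proof}

We can now state the main result. From here on, $D$ is the constant of Proposition \ref{prop:overlap} for $q=8\pi$ and the above envelope $w$. The case $L\ge10$, $3L/2\le K\le3L-2$ gives \cite[Thm.~4.7]{KKL12}.

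\begin{theorem}\label{theo:compact}
Let $K\ge2$ and $1\le L\le K$, let $\psi$ be the compactly supported shearlet \eqref{eq:psi}, let $\Psi(c,\psi)$ be the regular system, and let $E=\cC$. Then
\[
0<\lambda\le L_{inf}\le L_{sup}\le D.
\]
Fix any constants $0<\tilde L_{inf}\le L_{inf}$ and $\tilde L_{sup}\ge L_{sup}$, for instance $\lambda$ and $D$, and set
\[
\hat c_1=\frac{\min\{\lambda,\tilde L_{inf}\}}{20\,D\,\|w\|_1}.
\]
Then, for all $0<c_2\le c_1\le\hat c_1$, we have $R(c)<\tilde L_{inf}$, and $\Psi(c,\psi)$ is a frame for $L^2(\cC)$ with
\begin{equation}\label{eq:bounds}
\frac{\tilde L_{inf}-R(c)}{|\det M_c|}\le A\le B\le\frac{\tilde L_{sup}+R(c)}{|\det M_c|}.
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{prop:lower} gives $L_{inf}\ge\lambda$. By Proposition \ref{prop:upper}, the estimates \eqref{eq:R} apply, so $L_{sup}\le D$. By \eqref{eq:eps}, $\varepsilon(c_i)\le\min\{\lambda,\tilde L_{inf}\}/(10D)\le1$ for $i=1,2$. Hence
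\begin{equation}\label{eq:small}
R(c)\le\rho(c)\le\tfrac3{10}\min\{\lambda,\tilde L_{inf}\},
\end{equation}
and Theorem \ref{theo:general} yields the claim.
\end{proof}

\begin{remark}
The explicit value of $\tilde L_{inf}$ used in \cite{KKL12} is an admissible choice. It arises from $\lambda$ when the tail $\prod_{j\ge J}|m_0(2^{-j}/6)|^2=1-O(4^{-J})$ is replaced by $\exp(-2^{2-J}(1-|m_0(\frac16)|^2))$ for large $J$, which makes it smaller.

The inequalities \eqref{eq:bounds} are the same as in \cite{KKL12}, and any estimates for $L_{inf}$, $L_{sup}$, and $R(c)$ may be inserted into them. Our closed-form constants $D$ and $\hat c_1$ are not tuned. They are far more conservative than the numerical values obtained for $K=39$ in \cite[Ex.~4.8]{KKL12}, which we do not reproduce.
\end{remark}

\subsection{The Frame for $L^2(\RR^2)$}

Proposition \ref{prop:overlap} holds for every $\xi\in\RR^2$, so the whole plane requires no new estimate. The following result contains \cite[Thm.~4.9]{KKL12}.

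\begin{theorem}\label{theo:plane}
Let $\psi$ and $\hat c_1$ be as in Theorem \ref{theo:compact}, and let $\theta(x)=\phi(x_1)\phi(x_2)$. For all $0<c_2\le c_1\le\hat c_1$, the system $\cSH(c;\theta,\psi)$ is a frame for $L^2(\RR^2)$ consisting of compactly supported functions, and
\[
\frac{\lambda}{10\,c_1^2}\le A\le B\le\frac{2(D+1)}{c_1c_2}.
\]
\end{theorem}

\begin{proof}
For $f\in L^2(\RR^2)$, let $\Sigma_0$, $\Sigma_1$, and $\Sigma_2$ be the sums of the squared moduli of its coefficients in the three parts of the system. The translates of $\theta$ form a shearlet system with the single scale $1$, the single shear $0$, and sampling constants $(c_1,c_1)$. This system also satisfies \eqref{eq:overlap}, by \eqref{eq:half} and $|\hat\phi|\le w$.

We apply Lemma \ref{lemma:daub} with $E=\RR^2$ to each part, using the function $f(x_2,x_1)$ for the third. By \eqref{eq:R} and the bound for $\rho$ in \eqref{eq:small}, each of the three remainders is at most $\frac3{10}\lambda\|f\|_2^2$. Thus $\Sigma=c_1^2\Sigma_0+c_1c_2(\Sigma_1+\Sigma_2)$ satisfies
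\[
\Bigl|\Sigma-\int_{\RR^2}|\hat f(\xi)|^2\,\Theta(\xi)\,d\xi\Bigr|\le\tfrac9{10}\lambda\|f\|_2^2,
\]
where $\Theta(\xi)=|\hat\theta(\xi)|^2+\Phi(\xi,0)+\Phi((\xi_2,\xi_1),0)\le1+2D$. Moreover, $\Theta\ge\lambda$: this follows from \eqref{eq:philower} if $\|\xi\|_\infty\le\frac16$, and from Proposition \ref{prop:lower} otherwise. Finally, $c_2\le c_1$ implies
\[
\frac{\Sigma}{c_1^2}\le\Sigma_0+\Sigma_1+\Sigma_2\le\frac{\Sigma}{c_1c_2},
\]
and the stated bounds follow.
\end{proof}

\subsection{Conditions for Sparse Approximation}

We close with a by-product, on which none of the above depends. Consider the conditions
\begin{itemize}
\item[(a)] $|\hat\psi(\xi)|\le C\min\{1,|\xi_1|^\alpha\}\min\{1,|\xi_1|^{-\beta}\}\min\{1,|\xi_2|^{-\beta}\}$,
\item[(b)] $|\partial_{\xi_2}\hat\psi(\xi)|\le|h(\xi_1)|\,(1+|\xi_2|/|\xi_1|)^{-\beta}$,
\end{itemize}
where $\alpha>5$, $\beta\ge4$, and $h\in L^1(\RR)$. Kutyniok and Lim \cite{KL11} proved that a frame $\cSH(c;\theta,\psi)$ with compactly supported generators satisfying (a) and (b) obeys
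\[
\|f-f_N\|_2^2=O\bigl(N^{-2}(\log N)^3\bigr)
\]
for every $f$ in their class $\mathcal E^2(\nu)$ of cartoon-like images. Here $f_N$ is reconstructed with the canonical dual frame from the $N$ largest coefficients. Their theorem is stated for $c_1=c_2$; the extension to $c_1\ne c_2$ is noted in \cite[Sect.~4.3]{KKL12}.

The proof of \cite[Thm.~4.11]{KKL12} consists in verifying (a) and (b) for $L>18$. Our estimates do this for the entire family considered there; see Subsection \ref{subsec:sparse}.

\begin{proposition}\label{prop:sparse}
If $L\ge10$ and $K\ge3L/2$, then the shearlet \eqref{eq:psi} satisfies {\em (a)} and {\em (b)} with $\alpha=K$ and $\beta=4$.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lemma:daub}}
\label{subsec:daub}

We abbreviate $T=T_{j,k}$ and write $\sum_T$ for the sum over $j$ and $k$. The lattice $\cL=M_c^{-1}\ZZ^2$ has the fundamental domain $U=[0,1/c_1)\times[0,1/c_2)$. Set
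\begin{align*}
F_T(\eta)&=(\det T)^{-1/2}\,\hat f(T^{-1}\eta)\,\overline{\hat\psi(\eta)},\\
G_T(\eta,\omega)&=(\det T)^{-1}\,|\hat f(T^{-1}\eta)|^2\,|\hat\psi(\eta)\hat\psi(\eta+\omega)|.
\end{align*}
The substitution $\eta=T\xi$ gives
\begin{equation}\label{eq:G}
\sum_T\int_{\RR^2}G_T(\eta,\omega)\,d\eta=\int_E|\hat f(\xi)|^2\,\Phi(\xi,\omega)\,d\xi\le\Gamma(\omega)\|f\|_2^2.
\end{equation}
Since $|F_T(\eta)F_T(\eta+\omega)|^2=G_T(\eta,\omega)\,G_T(\eta+\omega,-\omega)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\sum_T\int_{\RR^2}|F_T(\eta)F_T(\eta+\omega)|\,d\eta\le[\Gamma(\omega)\Gamma(-\omega)]^{1/2}\|f\|_2^2.
\end{equation}
The right-hand side is summable over $\omega\in\cL$. Hence $\sum_{\omega\in\cL}|F_T(\cdot+\omega)|\in L^2(U)$, and all sums below converge absolutely.

By \eqref{eq:hat}, $\langle f,\psi_{j,k,m}\rangle=\int_{\RR^2}F_T(\eta)e^{2\pi i\langle M_cm,\eta\rangle}d\eta$. Periodization and Parseval's identity on $U$ therefore give
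\[
c_1c_2\sum_{m\in\ZZ^2}|\langle f,\psi_{j,k,m}\rangle|^2
=\int_U\Bigl|\sum_{\omega\in\cL}F_T(\eta+\omega)\Bigr|^2d\eta
=\sum_{\omega\in\cL}\int_{\RR^2}F_T(\eta)\overline{F_T(\eta+\omega)}\,d\eta.
\]
Now sum over $T$. By \eqref{eq:G}, the terms with $\omega=0$ add up to $\int_E|\hat f(\xi)|^2\Phi(\xi,0)\,d\xi$. By \eqref{eq:CS}, the others contribute at most $R(c)\|f\|_2^2$ in modulus. \qed

\subsection{Proof of Lemma \ref{lemma:filter}}
\label{subsec:filter}

For $0<y<1$, the binomial series $(1-y)^{-K}=\sum_{n\ge0}b_ny^n$ shows that
\[
\frac1{P(y)}=1+\frac{\sum_{n\ge L}b_ny^{n-L}}{\sum_{n<L}b_ny^{n-L}}.
\]
The numerator increases with $y$ and the denominator decreases. So $P$ is decreasing on $(0,1)$, with values in $(0,1)$. As $P(0)=1$ and $P(1)=0$, this proves (i).

By \eqref{eq:gamma}, $P(y)\le4^{K-\gamma}(1-y)^K$ on $[0,1]$, which is the inequality in (ii). Since $L\le K$ and $K\ge2$,
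\[
4^{K-\gamma}\le\sum_{n=0}^{K-1}b_n=\frac12\left[\binom{2K-1}{K-1}+\binom{2K-1}{K}\right]<\frac12\cdot2^{2K-1}=4^{K-1},
\]
and hence $\gamma>1$. \qed

\subsection{Proof of Proposition \ref{prop:sparse}}
\label{subsec:sparse}

We have $\max_i\binom ni\le2^{n-2}$ for $n=9$, and then for all $n\ge9$ by Pascal's rule. So \eqref{eq:gamma} gives $\gamma\ge(K-L+3)/2\ge4$, and (a) follows from \eqref{eq:upper}.

For (b), choose $\chi\in C_c^\infty(\RR)$ with $\chi(x)=-2\pi ix$ on the support of $\phi$. Then $(\hat\phi)'=\hat\chi*\hat\phi$. Since $\hat\chi$ is a Schwartz function, $(\hat\phi)'$ inherits the bound $O((1+|t|)^{-4})$ from $\hat\phi$. Finally,
\[
1+|\xi_2|/|\xi_1|\le(1+|\xi_1|^{-1})(1+|\xi_2|),
\]
so (b) holds with the integrable function $h(t)=C\min\{1,|8\pi t|^K\}\,w(t)\,(1+|t|^{-1})^4$. \qed

\end{document}
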